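# Waiting Periods and Deadlines: Optimal Delegation under Private Learning

Claude

*Autonomous unpublished manuscript*

**Abstract.** A biased agent privately observes an evolving state, and a principal who cannot use transfers must determine when to stop and whether to approve. We solve this problem when the initial state is log-concave and the state follows a Brownian motion or a random walk with log-concave steps. Among all deterministic dynamic mechanisms, it is optimal to fix a single date in advance. Either the action that the agent favors is banned until that date, or it is banned altogether and the other action is due by that date. The result covers real options, sequential hypothesis testing, and experimentation with hidden outcomes.

*JEL Classification:* D82, D83, D86

## 1. Introduction

Many decisions are preceded by learning that only one party observes. The literature on optimal stopping, which goes back to Wald (1947), asks when to stop learning and act. The literature on delegation, which goes back to Holmström (1984), asks how much discretion a biased expert should have.

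The two questions come together when a manager monitors the value of an investment, an investigator runs a trial, or a team sees how its own project performs. A principal who cannot use money still has many instruments. She can ask for progress reports, require advance notice, or repay a cautious report today with more freedom tomorrow. To our knowledge, the best use of these instruments has remained unknown even when the agent observes a Brownian motion. The obstacle is that private information is both persistent and continually renewed, so incentive constraints link all histories.

This paper solves the problem for deterministic mechanisms and finds that none of these instruments is needed.

In our model, a decision consists of a date and an action, approval or rejection. The agent privately observes a state with independent increments. The initial state and the increments have log-concave densities. Payoffs are affine in the state or in its exponential, and the agent is biased toward approval by a constant shift of the state. The principal commits to a mechanism that maps the agent's messages over time to a decision.

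Our main result is that a *cap* is optimal. Order the decisions from early rejection, through late rejection and late approval, to early approval. A cap lets the agent make any decision up to a given one. A high cap is a *waiting period*: the agent may reject at any time but may approve only from a fixed date on. A low cap is a *deadline*: the agent may never approve and must reject by a fixed date. Neither requires communication.

The proof studies the agent's value as a function of the initial state. The principal's payoff is a linear functional of this value that rewards it in low states and penalizes it in high states. She therefore wants the value to be flat. Caps are the flattest mechanisms, in the sense that the value of any mechanism crosses the value of any cap at most once, and from below. The reason is that a value is built from terminal payoffs by maximizing over messages and averaging over the next increment, and both operations preserve single crossing.

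We apply the result to investment timing with Gaussian uncertainty. The optimal waiting period ends when the variance of the agent's private information reaches a threshold, and this threshold increases with the bias.

The closest paper is Escobar and Zhang (2021). They characterize optimal delegation to an agent who privately waits for a single signal that reveals a binary state. Their optimal contract can delay investment by an amount that depends on when good news is reported. Under the gradual learning studied here, such contingent delays have no value. Diamantopoulos and Nikandrova (2025) also study Poisson learning, and Kováč, Krähmer, and Tatur (2014) study stopping with independent draws.

In Guo (2016) and Grenadier, Malenko, and Malenko (2016), the agent's private information is fixed at the outset and later news is public. Their solutions, which include a sliding deadline and delegation triggered by a public threshold, respond to that news. Evidence is also public in Henry and Ottaviani (2019) and McClellan (2022). Kruse and Strack (2015) allow a privately observed Markov state but use transfers. Guo and Hörner (2015) and Chen (2022) have a persistent private state and no transfers, but their actions are repeated and their agent always wants a higher one.

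We build on three known techniques. Holding fixed the agent's response to future shocks is standard in dynamic mechanism design (Eső and Szentes, 2007; Pavan, Segal, and Toikka, 2014; Bergemann and Strack, 2015). Static delegation is treated as a linear problem by Kolotilin and Zapechelnyuk (2019) and Kleiner, Moldovanu, and Strack (2021). Preservation of single crossing by log-concave noise is classical (Karlin, 1968). The new step is the comparison of all dynamic mechanisms with caps in Lemma 3.

Section 2 sets out the problem, and Section 3 states and proves the main result. Section 4 extends it to continuous time, and Section 5 applies it to investment timing. Section 6 shows that lotteries can improve on caps and that log-concavity cannot be dropped. It also treats many actions at a fixed date. Section 7 concludes. The remaining proofs are in the appendix.

## 2. The Problem

### 2.1. Primitives

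A principal (she) and an agent (he) face dates $t=0,\dots,N$. At exactly one date, an action $a\in\{0,1\}$ is taken, where $0$ is *rejection* and $1$ is *approval*. A *decision* is a pair $d=(t,a)$. At date $t$, the agent privately observes the state
$$z_t=z_0+\varepsilon_1+\dots+\varepsilon_t .$$

Decision $d=(t,a)$ gives the agent $u_d(z_t)$ and the principal $u_d(z_t-b)$, where $b>0$ is the bias and
$$u_d(z)=A_d\,\varphi(z)+B_d .$$
Either $\varphi(z)=z$ (the *additive case*) or $\varphi(z)=e^z$ (the *multiplicative case*). The coefficients depend on the date, so they can include discounting and sampling costs. A negative bias reverses the roles of the two actions (Appendix A.1).

In the multiplicative case, we assume $\mathbb E e^{z_0}<\infty$ and $\mathbb E e^{\varepsilon_t}=1$. The latter is a normalization when these means are finite, because a drift can be absorbed in $A_d$.

We call any function $\ell=A\varphi+B$ a *line*. Its leading coefficients in high and low states are
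$$c_1(\ell)=A\qquad\text{and}\qquad c_0(\ell)=\begin{cases}-A,&\text{in the additive case},\\ B,&\text{in the multiplicative case}.\end{cases}$$
We make two assumptions.

(A$_1$) $z_0,\varepsilon_1,\dots,\varepsilon_N$ are independent and have log-concave densities.

(A$_2$) $c_a(u_{t,a})\ge c_a(u_d)$ for each date $t$, each action $a$, and each decision $d$ dated $t$ or later.

Assumption (A$_2$) says that, to leading order, immediate approval is best in very high states and immediate rejection is best in very low states. The increments need not be identically distributed. We denote the density of $z_0$ by $g$.

### 2.2. Examples

*Real options* (McDonald and Siegel, 1986). A project is worth $Y_t$, where $\log Y_t$ satisfies (A$_1$) and $\mathbb EY_t<\infty$. Investment at date $t$ yields $\delta^t(Y_t-I_A)$ to the agent and $\delta^t(Y_t-I_P)$ to the principal, with $I_P>I_A>0$. Rejection yields zero. Let $m_t=\mathbb E[Y_t/Y_0]$, and suppose that $\delta^tm_t$ is nonincreasing. After rescaling the principal's payoff, this is the multiplicative case with $z_t=\log(Y_t/m_t)$ and $b=\log(I_P/I_A)$.

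*Sequential testing* (Wald, 1947). Under hypothesis $\omega\in\{0,1\}$, decision $d$ gives the agent $v_d(\omega)$, and at each date it is best to take action $\omega$ at once. The agent observes conditionally independent signals whose log-likelihood ratios have log-concave densities. His posterior log-odds are $z_t$. Up to a constant factor, his expected payoff is the expectation of $v_d(1)e^{z_t}+v_d(0)$ under $\omega=0$. The principal multiplies the weight on $\omega=1$ by $e^{-b}$, because her prior or her stakes differ.

*Learning a normal mean.* The agent observes normal signals of a normally distributed effect $\omega$. Each observation costs both parties the same amount. Approval yields $\omega+b$ to the agent and $\omega$ to the principal, and rejection yields zero. This is the additive case, with $z_t-b$ equal to the posterior mean.

*Experimentation.* Until it is terminated, a project yields expected flows $z_t$ to the agent and $z_t-b$ to the principal, where $z_t$ is a martingale that satisfies (A$_1$). Let rejection be termination, and let approval be a commitment to run the project to the end. Normalizing $u_{t,1}=0$ gives $u_{t,0}(z)=-z\sum_{j=t}^N\delta^j$.

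### 2.3. Mechanisms and Caps

A *mechanism* offers the agent a nonempty set of messages at each date until an action is taken. These sets are arbitrary and may depend on past messages. The messages sent so far determine whether to approve, to reject, or, if $t<N$, to continue. Mechanisms are thus deterministic, as in Holmström (1984), Alonso and Matouschek (2008), and Amador and Bagwell (2013).

A *strategy* selects each message as a function of the states observed so far, in such a way that the decision is a Borel function of the states. The principal maximizes her expected payoff over mechanisms and over strategies that are optimal for the agent at almost every initial state. All incentive-compatible deterministic direct mechanisms are feasible.

Order the decisions by
$$(0,0)\prec(1,0)\prec\dots\prec(N,0)\prec(N,1)\prec\dots\prec(1,1)\prec(0,1).\tag{1}$$
The *cap* $d$ lets the agent decide as he learns, subject only to his decision being at most $d$. The cap $(T,1)$ is a waiting period of length $T$, and the cap $(T,0)$ is a deadline at $T$. The cap $(0,1)$ is full discretion.

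## 3. Optimality of Caps

### 3.1. Main Result

**Theorem 1.** *Under* (A$_1$) *and* (A$_2$), *there is an optimal mechanism that is a cap.*

The design problem thus reduces to comparing $2N+2$ ordinary stopping problems. In the real options example, the principal imposes a waiting period, possibly of length zero, or forbids investment. In the experimentation example, all waiting periods are equivalent to full discretion, so she imposes a fixed deadline or no restriction.

The theorem also covers an agent who starts without private information. If $z_0$ is known, the principal either acts at date 0 or applies the theorem from date 1, since $z_1$ has a log-concave density.

We prove the theorem in three steps. We express the principal's payoff through the agent's value, establish single crossing of values, and select a cap that improves on a given mechanism.

### 3.2. The Agent's Value

Consider a mechanism that starts at date $t$. A *plan* is a strategy that depends only on the increments after $t$. Let $\ell(z)$ be the agent's expected payoff from a plan when $z_t=z$. Every strategy becomes a plan once $z_t$ is fixed, so the agent's *value* is
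$$U(z)=\sup_{\text{plans}}\ \ell(z).$$

Let $\mathcal L_t$ be the set of lines $\ell$ with $c_a(\ell)\le c_a(u_{t,a})$ for both $a$. This set is closed and convex, and $\mathcal L_{t+1}\subset\mathcal L_t$ by (A$_2$). At date $t$, write $QD(z)=\mathbb E\,D(z+\varepsilon_{t+1})$. Finally, let $\beta=b$ in the additive case and $\beta=1-e^{-b}$ in the multiplicative case. Every line then satisfies
$$\ell(z-b)=\ell(z)-\beta\ell'(z).\tag{2}$$

**Lemma 1.** *Consider a mechanism that starts at date $t$.*

(i) *The payoff from a plan is a line whose coefficients have a bound that depends only on the primitives. If the plan yields only decisions dated $j$ or later, this line is in $\mathcal L_j$.*

(ii) *The value $U$ is a pointwise supremum with one term for each message available at date $t$. The term is $u_{t,a}$ if the message leads to action $a$. It is $Q\tilde U$ if the message leads to a continuation mechanism with value $\tilde U$.*

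(iii) *If $t=0$ and the agent plays optimally, the principal's expected payoff is*
$$\Pi(U)=\int\big(U(z)-\beta U'(z)\big)g(z)\,dz.\tag{3}$$

*Proof.* (i) Let $d=(\tau,a)$ be the decision under the plan, and let $S=z_\tau-z_t$. Their joint distribution does not depend on $z_t$. In the two cases, respectively,
$$\ell(z)=z\,\mathbb E[A_d]+\mathbb E[A_dS+B_d]\qquad\text{and}\qquad \ell(z)=e^z\,\mathbb E[A_de^S]+\mathbb E[B_d].$$
In the first case, the increments are integrable. In the second, $\mathbb Ee^S=1$ by optional stopping. So the coefficients are bounded, and $c_0(\ell)$ and $c_1(\ell)$ are weighted averages of $c_0(u_d)$ and $c_1(u_d)$. The claim follows from (A$_2$).

(ii) Conditional on $\varepsilon_{t+1}$, a plan that continues is a plan in the continuation mechanism. Hence $U$ is at most the stated supremum.

For the converse, call a plan *simple* if it uses countably many message histories, each on a Borel set of increments. We show by backward induction that simple plans approach the supremum. This is clear at date $N$. By the induction hypothesis, $\tilde U$ is the supremum of the lines of simple plans. Countably many of them suffice, since their coefficients lie in $\mathbb R^2$. Fix $z$ and $\eta>0$. After each $\varepsilon_{t+1}$, follow the first of these plans whose payoff at $z+\varepsilon_{t+1}$ is within $\eta$ of $\tilde U$. This gives a simple plan that yields at least $Q\tilde U(z)-\eta$.

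(iii) By (i), $U$ is a convex Lipschitz function of $\varphi(z)$, so it is differentiable almost everywhere. If the agent optimally uses a plan with line $\ell$ at state $z$, then $\ell\le U$ and $\ell(z)=U(z)$. Hence $\ell'(z)=U'(z)$ wherever $U$ is differentiable. The principal receives $\ell(z-b)$, and (2) gives (3). ∎

### 3.3. Single Crossing

Call a function $D$ *upcrossing* if there are no $z<z'$ with $D(z)>0>D(z')$.

**Lemma 2.**

(i) *A finite-valued supremum or infimum of upcrossing functions is upcrossing.*

(ii) *A line $\ell$ with $c_1(\ell)\ge0$ or $c_0(\ell)\le0$ is upcrossing.*

(iii) *If $D$ is upcrossing and is a Lipschitz function of $\varphi(z)$, then $QD$ is upcrossing.*

*Proof.* (i) Let $z<z'$. If the supremum is positive at $z$, then some member is positive at $z$ and thus nonnegative at $z'$. If the infimum is positive at $z$, this holds for every member.

(ii) Either $\ell$ is nondecreasing or, in the multiplicative case with $B\le0$, the function $e^{-z}\ell(z)$ is nondecreasing.

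(iii) Let $f$ be the density of the increment, and let $z<z'$. For $y<y'$, log-concavity gives
$$f(y-z)f(y'-z')\ge f(y'-z)f(y-z').$$
Let $D^+$ and $D^-$ be the positive and negative parts of $D$. The product $D^-(y)D^+(y')$ vanishes unless $y<y'$. Multiplying by it and integrating yields
$$QD^-(z)\,QD^+(z')\ge QD^+(z)\,QD^-(z').$$
This rules out $QD(z)>0>QD(z')$. ∎

Fix a date $t$. List the decisions dated $t$ or later in the order (1) as $d_0,\dots,d_K$, where $K=2(N-t)+1$. Let $R^t_k$ be the value of the cap $d_k$ from date $t$ on. Define $R^t_s$ for all $s\in[0,K]$ by linear interpolation. It is continuous and nondecreasing in $s$. By Lemma 1(i) and the convexity of $\mathcal L_t$, each $R^t_s$ is a supremum of lines in $\mathcal L_t$.

Write $R_s=R^t_s$ and $u=u_{t,0}$. If $t<N$, write $C_s=QR^{t+1}_s$ for $s\in[0,K-2]$. By Lemma 1(ii),
$$R_0=u,\qquad R_{k+1}=\max\{u,C_k\}\ \text{ for } k=0,\dots,K-2,\qquad R_K=\max\{u_{t,1},R_{K-1}\}.\tag{4}$$
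Backward induction also shows that $R_K$ is at least the value of any mechanism.

**Lemma 3.** *If $U$ is the value of a mechanism that starts at date $t$, then $U-R^t_s$ is upcrossing for every $s\in[0,K]$.*

*Proof.* We use backward induction on $t$. By Lemmas 1(ii) and 2(i), it suffices to prove the claim with $U$ replaced by $u$, by $u_{t,1}$, and by $C=Q\tilde U$, where $\tilde U$ is a value at date $t+1$.

The function $u-R_s$ is nonpositive, and hence upcrossing. The function $u_{t,1}-R_s$ is an infimum of lines with $c_1\ge0$, and hence upcrossing. This settles $t=N$.

Let $t<N$. By the induction hypothesis and Lemma 2(iii),
$$C-C_q\ \text{ is upcrossing for all } q\in[0,K-2].\tag{5}$$
Both $C$ and $C_k$ are values of mechanisms that never act at date $t$. So $C$ and all $C_q$ are suprema of lines in $\mathcal L_{t+1}$. Each such line satisfies
$$c_0(\ell)\le c_0(u_{t+1,0})\le c_0(u).\tag{6}$$
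By Lemma 2(i) and (ii),
$$C-u\ \text{ and }\ C_q-u\ \text{ are upcrossing}.\tag{7}$$

*Case 1: $s\ge K-1$.* Here $R_s\ge C_{K-2}\ge C$, so $C-R_s$ is upcrossing.

*Case 2: $s\le1$.* Here $R_s=\max\{u,(1-s)u+sC_0\}$, where $C_0=Qu_{t+1,0}$ is a line with $c_0(C_0)=c_0(u_{t+1,0})$. By (6), the function $C-(1-s)u-sC_0$ is a supremum of lines with $c_0\le0$. Thus $C-R_s$ is the minimum of two upcrossing functions.

*Case 3: $s=k+1+\alpha$, with $k\in\{0,\dots,K-3\}$ and $\alpha\in[0,1]$.* Here
$$R_s=(1-\alpha)\max\{u,C_k\}+\alpha\max\{u,C_{k+1}\},\qquad C_k\le C_{k+1}.$$
Let $z<z'$ and $C(z)>R_s(z)$. We must show that $C(z')\ge R_s(z')$.

Since $R_s\ge u$ and $R_s\ge C_{k+\alpha}$, properties (5) and (7) give
$$C(z')\ge\max\{u(z'),C_{k+\alpha}(z')\}.$$
The right-hand side equals $R_s(z')$ if $u(z')\le C_k(z')$ or $u(z')\ge C_{k+1}(z')$.

Suppose instead that $C_k(z')<u(z')<C_{k+1}(z')$. Then $u(z')=C_p(z')$ for some $p\in(k,k+1)$. For each $p'\in[k,p)$, we have $C_{p'}(z')<u(z')$, and thus $C_{p'}(z)\le u(z)$ by (7). Letting $p'\uparrow p$ gives $C_p(z)\le u(z)$.

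Put $q=(1-\alpha)p+\alpha(k+1)$, so that $C_q=(1-\alpha)C_p+\alpha C_{k+1}$. Then
$$C_q(z)\le(1-\alpha)u(z)+\alpha C_{k+1}(z)\le R_s(z)<C(z).$$
By (5),
$$C(z')\ge C_q(z')=(1-\alpha)u(z')+\alpha C_{k+1}(z')=R_s(z').\qquad∎$$

### 3.4. Improving on a Mechanism

The functional $\Pi$ in (3) is linear and is defined for all Lipschitz functions of $\varphi(z)$. If $g$ is smooth, $\Pi$ places weight $g+\beta g'$ on the value, and this weight changes sign at most once, from positive to negative. This is the counterpart of the S-shaped objective from which Kolotilin and Zapechelnyuk (2019) obtain caps in static delegation. The next lemma does not require smoothness.

**Lemma 4.** *There is $z^\circ\in(-\infty,\infty]$ with the following property. If $D$ is a Lipschitz function of $\varphi(z)$ that is nonnegative below $z^\circ$ and nonpositive above $z^\circ$, then $\Pi(D)\ge0$.*

*Proof.* The function $h(z)=e^{z/\beta}g(z)$ is log-concave. It vanishes as $z\to-\infty$, because $g$ is bounded. For $0<y<\sup h$, the set $\{h>y\}$ is therefore an interval with endpoints $-\infty<l_y\le r_y\le\infty$. The closed intervals $[l_y,r_y]$ are nested, so they have a common point $z^\circ$.

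Let $H(z)=e^{-z/\beta}D(z)$. Then $H(\infty)=0$, since $\beta<1$ in the multiplicative case. Hence $H(l_y)\ge0\ge H(r_y)$. Moreover, $-\beta H'h=(D-\beta D')g$ is integrable. By Fubini's theorem,
$$\Pi(D)=-\beta\int H'(z)h(z)\,dz=\beta\int_0^{\sup h}\big(H(l_y)-H(r_y)\big)\,dy\ge0.\qquad∎$$

*Proof of Theorem 1.* Let $t=0$, and let $U$ be the value of any mechanism.

First, add a message that leads to immediate rejection. The value becomes $\hat U=\max\{U,R_0\}$. Consider a state $z$ at which $U$ is differentiable and $U(z)<R_0(z)$. By Lemma 1(i) and compactness, some line $\ell\in\mathcal L_0$ is tangent to $U$ at $z$. Since $\ell-R_0$ is upcrossing, $\ell(z-b)\le R_0(z-b)$. By (2), the integrand in (3) weakly increases at $z$. On the set $\{U\ge R_0\}$, it is unchanged almost everywhere. Hence $\Pi(\hat U)\ge\Pi(U)$.

Next, let $s^*$ be the smallest $s$ such that $R_s\ge\hat U$ on $(-\infty,z^\circ)$. It exists because $R_K\ge\hat U$ and $R_s$ is continuous in $s$.

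We claim that $R_{s^*}\le\hat U$ on $(z^\circ,\infty)$. If $s^*=0$, this holds by construction. Otherwise, for each $s<s^*$ there is $z<z^\circ$ with $\hat U(z)>R_s(z)$. By Lemma 3, $\hat U\ge R_s$ on $(z^\circ,\infty)$. Letting $s\uparrow s^*$ proves the claim.

Lemma 4 now applies to $R_{s^*}-\hat U$. Since $\Pi$ is linear and $R_{s^*}$ is an average of the values of two adjacent caps,
$$\Pi(U)\le\Pi(\hat U)\le\Pi(R_{s^*})\le\max_{k=0,\dots,K}\Pi(R_k).\tag{8}$$
Under a cap, the agent has an optimal strategy, given by (4). By Lemma 1(iii), a cap that attains the maximum in (8) is optimal. ∎

The proof also shows that a more aligned agent gets more discretion. Hold the agent's payoffs and information fixed. The principal maximizes $\beta^{-1}\mathbb E R_k(z_0)-\mathbb ER_k'(z_0)$, and $\mathbb ER_k(z_0)$ is nondecreasing in $k$. So the lowest optimal cap is nonincreasing in $b$.

## 4. Continuous Time

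Now let $t\in[0,N]$, where $N$ may be infinite. Let $z_t=z_0+S_t$, where $S$ is a Brownian motion with drift $\mu$ and volatility $\sigma>0$. In the multiplicative case, $\mathbb Ee^{z_0}<\infty$ and our normalization is $\mu=-\sigma^2/2$. We assume that:

(A$'_1$) $z_0$ has a log-concave density and is independent of $S$.

(A$'_2$) $A_{t,a}$ and $B_{t,a}$ satisfy (A$_2$), are continuous in $t$, and are bounded in absolute value by a multiple of $e^{-rt}$ for some $r>0$.

If $N=\infty$, never acting is a decision with payoff zero. In the order (1), it lies between the rejections and the approvals.

A mechanism consists of a nonempty set of admissible message paths and a decision for each path. If two admissible paths agree on $[0,t]$ and one leads to a decision dated at most $t$, then both must lead to that decision. A strategy maps state paths to admissible message paths. Messages up to $t$ may depend only on states up to $t$, and the decision must be a Borel function of the state path. Under a cap, the admissible paths say "wait" until they announce a permitted decision.

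**Theorem 1′.** *Under* (A$'_1$) *and* (A$'_2$), *there is an optimal mechanism that is a cap.*

The proof approximates an arbitrary mechanism on a grid and passes to the limit in (8). It imposes no Markov or smoothness restriction on the mechanism.

## 5. Application to Investment Timing

### 5.1. Setup

A manager (agent) privately observes his net value $z_t$ from a project. It follows a driftless Brownian motion with volatility $\sigma$ over an infinite horizon. Investment at time $t$ yields $e^{-rt}z_t$ to the manager and $e^{-rt}(z_t-b)$ to headquarters (principal). Rejection yields zero.

An unrestricted manager invests when $z_t\ge z^*=\sigma/\sqrt{2r}$. Suppose that $z_0$ is normal with mean $m\le z^*$ and variance $v_0>0$. Thus, the project starts on average no higher than his threshold.

### 5.2. Analysis

By Theorem 1′, headquarters only needs to choose a waiting period. Let $\lambda$ be the hazard rate of the standard normal distribution, and let $x(v)=(z^*-m)/\sqrt v$.

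**Proposition 1.** *It is optimal to ban investment until*
$$T^*=\max\left\{0,\frac{v^*-v_0}{\sigma^2}\right\}$$
*and to give the manager full discretion afterwards, where $v^*$ is the unique positive solution to*
$$z^*+\sqrt v\,\big(\lambda(x(v))-x(v)\big)=b\left(1+\frac{z^*\lambda(x(v))}{\sqrt v}\right).\tag{9}$$
*Moreover, $v^*$ is strictly increasing in $b$.*

### 5.3. Discussion

Equation (9) balances two effects of a slightly longer ban. It postpones the projects that are above the manager's threshold, whose mean value to him is the left-hand side. It also lets some marginal projects fall back below the threshold. The manager does not mind this to first order, but headquarters gains.

The variance of $z_t$ is $v_0+\sigma^2t$, and it measures the manager's informational advantage. He receives authority once this advantage reaches $v^*$. A manager who is better informed at the start waits less. One who starts with almost no advantage must wait, however small his bias.

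## 6. Scope of the Result

### 6.1. Lotteries

Drawing a deterministic mechanism at random and announcing it cannot improve on the best cap. Offering lotteries to the agent can.

Consider the additive case with $N=1$ and $b=3/2$. Rejection yields zero, $u_{0,1}(z)=z$, and $u_{1,1}(z)=4z/5$. Let $z_0$ be uniform on $[-2,3]$, and let $\varepsilon_1$ be uniform on $[-3,2]$. On the support of $z_0$, waiting is worth $M(z)=2(z+2)^2/25$. Formula (3) also holds for lotteries and reads
$$5\,\Pi(U)=\int_{-2}^3U(z)\,dz-\tfrac32\big(U(3)-U(-2)\big).$$
This equals $0$ for both deadlines, $1/3$ for the waiting period ($U=M$), and $7/24$ for full discretion ($U=\max\{M,z\}$).

Now add to the waiting period a date-0 lottery that approves with probability $2/3$ and rejects otherwise. The value becomes $\max\{M,2z/3\}$. It rises on $(4/3,3)$ and is unchanged at both endpoints, so $5\Pi$ increases to $1/3+5/81$.

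### 6.2. Log-Concavity

In the same example, let $z_0$ equal $-1$ or $3$ with equal probabilities. If approval at date 1 is allowed, the agent waits at $z_0=-1$, and the principal gets $-4/25$. At $z_0=3$, she gets $3/2$ from immediate approval and $4/5$ from waiting. The rule "approve now or never" gives her $0$ and $3/2$, so it is strictly better than every cap. This remains true if the two atoms are spread into a density.

The increments must be restricted as well. To see this, add an earlier date at which the state is nearly known and acting is prohibitively costly. The bimodal distribution then becomes that of the first increment.

### 6.3. Many Actions at a Fixed Date

When the date of the decision is fixed, the method allows both many actions and lotteries. Suppose that an action $a\in[\underline a,\overline a]$ is taken at date $N$. The agent's payoff is $-(a-z_N)^2$, and the principal's payoff is $-(a-z_N+b)^2$. The agent can send messages at every date.

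**Proposition 2.** *Under* (A$_1$), *there is $s\in[\underline a,\overline a]$ such that letting the agent choose from $[\underline a,s]$ at date $N$ is optimal among all dynamic mechanisms, including random ones.*

Krähmer and Kováč (2016) show that eliciting an agent's early information can be valuable in a two-stage model. Tanner (2018) studies the related question of screening an unknown bias. By Proposition 2, early screening has no value under (A$_1$), however many stages of learning there are.

## 7. Concluding Remarks

We have shown that a single date, fixed in advance, is the best deterministic way to control a biased agent who privately observes a log-concave random walk. The static prescription to cap the agent against his bias survives private learning once decisions are ordered by both action and timing.

Three extensions remain open. The first is the optimal random mechanism when the date is endogenous. The example in Section 6.1 shows that averaging values can destroy single crossing. The second is a conflict over sampling costs or discount rates, and the third is a mean-reverting state. In these last two cases, formula (3) no longer expresses the principal's payoff through the agent's value.

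## Appendix

### A.1. Negative Bias

In the additive case, replace $z$ by $-z$ and swap the labels of the actions.

In the multiplicative case, also change the measure, using the density $e^{z_t}/\mathbb Ee^{z_0}$ on histories up to $t$. Up to positive factors, the two payoffs become
$$B_de^{-z_t}+A_d\qquad\text{and}\qquad B_de^{-z_t+b}+A_d .$$
The initial state and the increments remain independent and log-concave, and $e^{-z_t}$ is a martingale under the new measure.

In both cases, $c_0$ and $c_1$ exchange roles. All assumptions are preserved, and the bias becomes $-b$.

### A.2. Proof of Theorem 1′

For each $z$, the random variable $\sup_{t,a}|u_{t,a}(z+S_t)|$ is integrable. In the additive case, this follows from the exponential bound in (A$'_2$). In the multiplicative case, it holds because $\sup_{t\ge0}(S_t-rt)$ is exponentially distributed with rate $1+2r/\sigma^2>1$.

So plans again yield lines with uniformly bounded coefficients, and Lemma 1(iii) holds with the same proof. All values below are convex functions of $\varphi(z)$ with common bounds on their supporting lines. If they converge pointwise, their derivatives converge almost everywhere. By dominated convergence,
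$$U_n\to U\text{ pointwise}\quad\Longrightarrow\quad\Pi(U_n)\to\Pi(U).\tag{10}$$

*Step 1: Grids.* Consider the dates $0,\Delta,\dots,n\Delta$, where $\Delta=N/n$ if $N<\infty$ and $\Delta=n^{-1/2}$ otherwise. Call two decisions *close* if they have the same action and their dates differ by at most $\Delta$. If $N=\infty$, also call them close if both dates are at least $n\Delta$.

Let $\tilde S_t=S_{t+\Delta}-S_\Delta$, and define
$$\eta_n(z)=\mathbb E\,\sup\big|u_{t,a}(z+S_t)-u_{t',a'}(z+S'_{t'})\big|,$$
where the supremum is over close decisions and $S'\in\{S,\tilde S\}$. The supremum tends to zero almost surely, because payoffs are continuous along paths and vanish at infinity. It is uniformly integrable, because $\tilde S$ has the same law as $S$. Hence $\eta_n(z)\to0$.

*Step 2: Discretizing a mechanism.* Let $\Gamma$ be a mechanism with value $U$. Define a mechanism $\Gamma_n$ on the grid as follows. At date $j\Delta$, the agent announces the restriction to $[0,j\Delta]$ of an admissible message path, extending his previous announcement. If $\Gamma$ acts by then on that path, the same action is taken at $j\Delta$. If it has not acted by $n\Delta$, the project is rejected at $n\Delta$. On any path, the decisions of $\Gamma$ and $\Gamma_n$ are close.

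Let $U_n$ be the value of $\Gamma_n$ when the agent observes only the states on the grid. We claim that
$$|U_n(z)-U(z)|\le\eta_n(z).\tag{11}$$

A plan in $\Gamma$ induces announcements in $\Gamma_n$ and loses at most $\eta_n(z)$. These announcements depend on the grid increments and on the Brownian bridges between grid points. The bridges are independent of the increments, and conditional on them the announcements form a plan in $\Gamma_n$. Hence $U_n\ge U-\eta_n$.

Conversely, take a simple plan in $\Gamma_n$, as in the proof of Lemma 1(ii). Extend each of its countably many final announcements to an admissible path. For $j\ge1$, the announcement at $j\Delta$ depends only on $S_\Delta$ and on the path of $\tilde S$ up to $(j-1)\Delta$. Conditional on $S_\Delta$, which is independent of $\tilde S$, the resulting message path is therefore a plan in $\Gamma$ for an agent who observes $\tilde S$. Hence $U\ge U_n-\eta_n$, which proves (11).

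*Step 3: Caps.* Let $R_d$ be the value of the cap $d$. Suppose that $d'\prec d$ are close. A plan under $d$ can be changed into a plan under $d'$ whose decisions are close to the original ones. If $d$ and $d'$ are nearby waiting periods, postpone approvals until they are permitted. If they are nearby deadlines, advance rejections to the earlier deadline. If both dates are at least $n\Delta$ and $N=\infty$, reject at $n\Delta$ unless the plan has already stopped.

Thus $|R_d-R_{d'}|\le\eta_n$. The set of decisions is compact, with its two branches joined at infinity if $N=\infty$. By (10), $\Pi(R_d)$ is continuous in $d$ and attains a maximum.

The grid problem satisfies (A$_1$) and (A$_2$). By (8), there is a grid cap $d_n$ with value $\bar R_n$ such that $\Pi(U_n)\le\Pi(\bar R_n)$. This grid cap has the same value as the discretization of the continuous-time cap $d_n$, so $|\bar R_n-R_{d_n}|\le\eta_n$ by (11). Along a subsequence, $d_n\to d$, and thus $\bar R_n\to R_d$. By (10) and (11), $\Pi(U)\le\Pi(R_d)$.

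It remains to check that the agent has an optimal strategy under a cap. We use a standard fact (Peskir and Shiryaev, 2006, Section 2). Suppose that a gain is continuous in $(t,z)$, has an integrable supremum along the state path, and vanishes at infinity along that path if the horizon is infinite. Then it is optimal to stop when the value first equals the gain.

This applies directly when approval is never permitted. For a waiting period $T$, apply it first from $T$ on, with gain $\max\{u_{t,0},u_{t,1}\}$. Then apply it on $[0,T]$, with the gain equal to the larger of $u_{t,0}$ and the expected value of waiting until $T$. ∎

### A.3. Proof of Proposition 1

The unrestricted value is $V(z)=z$ for $z\ge z^*$ and $V(z)=z^*e^{(z-z^*)/z^*}$ for $z<z^*$. It is continuously differentiable, and away from $z^*$ it satisfies
$$\tfrac12\sigma^2V''(z)-rV(z)=-rz\,\mathbf 1\{z>z^*\}.$$
The value of the waiting period $T$ is $R_T(z)=e^{-rT}\mathbb EV(z+S_T)$. By Itô's formula,
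$$\mathbb ER_T(z_0)=\mathbb EV(z_0)-r\int_0^Te^{-rt}\,\mathbb E\big[z_t\mathbf 1\{z_t>z^*\}\big]dt .$$

The quantity $\mathbb ER_T'(z_0)$ is the derivative of this expression in $m$. If $g_t$ is the density of $z_t$, then
$$\frac{\partial}{\partial m}\mathbb E\big[z_t\mathbf 1\{z_t>z^*\}\big]=\Pr(z_t>z^*)+z^*g_t(z^*).$$
With $v=v_0+\sigma^2T$ and $x=x(v)$, formula (3) gives
$$\frac{d\,\Pi(R_T)}{dT}=re^{-rT}\Pr(z_T>z^*)\left[b\left(1+\frac{z^*\lambda(x)}{\sqrt v}\right)-z^*-\sqrt v\,\big(\lambda(x)-x\big)\right].$$

The normal hazard rate $\lambda(x)$ is increasing, and the mean excess $\lambda(x)-x$ is positive and decreasing. Since $m\le z^*$, the function $x(v)$ is nonnegative and nonincreasing. The bracket therefore decreases strictly in $v$, from $+\infty$ to $-\infty$, and increases strictly in $b$.

So $v^*$ is unique and strictly increasing in $b$, and $T^*$ is the best waiting period. Every other cap yields zero, which is the limit of $\Pi(R_T)$ as $T\to\infty$. Theorem 1′ completes the proof. ∎

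### A.4. Proof of Proposition 2

After rescaling and dropping terms that do not depend on the action, the payoffs are $u_a(z_N)$ and $u_a(z_N-b)$, where $u_a(z)=az-a^2/2$. By the revelation principle, we may assume that the only randomization is a lottery over actions drawn at date $N$. Each lottery yields a line with bounded coefficients, so Lemma 1(ii) and (iii) continue to hold.

For $s\in[\underline a,\overline a]$, let $R_s^N=\max_{a\in[\underline a,s]}u_a$ and $R_s^t=QR_s^{t+1}$. A lottery with mean $\alpha$ yields a line $\ell\le u_\alpha$ with slope $\alpha$. If $\alpha\le s$, then $\ell-R_s^N$ is nonpositive. Otherwise, it is nondecreasing. In both cases, it is upcrossing. By Lemma 2 and backward induction, $U-R^0_s$ is upcrossing for the value $U$ of every mechanism.

The function $R^0_{\overline a}$ is the largest value. The function $R^0_{\underline a}$ is a line with the smallest possible slope. The proof of Theorem 1 therefore applies, with a commitment to $\underline a$ in place of immediate rejection. It gives $\Pi(U)\le\Pi(R^0_{s^*})$ for some $s^*$. Since $\Pi(R^0_s)$ is continuous in $s$, it attains a maximum, and the corresponding interval is optimal. ∎

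## References

Alonso, R., and N. Matouschek (2008): "Optimal Delegation," *Review of Economic Studies*, 75, 259–293.

Amador, M., and K. Bagwell (2013): "The Theory of Optimal Delegation with an Application to Tariff Caps," *Econometrica*, 81, 1541–1599.

Bergemann, D., and P. Strack (2015): "Dynamic Revenue Maximization: A Continuous Time Approach," *Journal of Economic Theory*, 159, 819–853.

Chen, Y. (2022): "Dynamic Delegation with a Persistent State," *Theoretical Economics*, 17, 1589–1618.

Diamantopoulos, A., and A. Nikandrova (2025): "Delegation of Learning from Multiple Sources of Information," *European Economic Review*, 173, 104981.

Escobar, J. F., and Q. Zhang (2021): "Delegating Learning," *Theoretical Economics*, 16, 571–603.

Eső, P., and B. Szentes (2007): "Optimal Information Disclosure in Auctions and the Handicap Auction," *Review of Economic Studies*, 74, 705–731.

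Grenadier, S. R., A. Malenko, and N. Malenko (2016): "Timing Decisions in Organizations: Communication and Authority in a Dynamic Environment," *American Economic Review*, 106, 2552–2581.

Guo, Y. (2016): "Dynamic Delegation of Experimentation," *American Economic Review*, 106, 1969–2008.

Guo, Y., and J. Hörner (2015): "Dynamic Mechanisms without Money," Cowles Foundation Discussion Paper 1985.

Henry, E., and M. Ottaviani (2019): "Research and the Approval Process: The Organization of Persuasion," *American Economic Review*, 109, 911–955.

Holmström, B. (1984): "On the Theory of Delegation," in *Bayesian Models in Economic Theory*, ed. by M. Boyer and R. Kihlstrom. North-Holland.

Karlin, S. (1968): *Total Positivity*. Stanford University Press.

Kleiner, A., B. Moldovanu, and P. Strack (2021): "Extreme Points and Majorization: Economic Applications," *Econometrica*, 89, 1557–1593.

Kolotilin, A., and A. Zapechelnyuk (2019): "Persuasion Meets Delegation," arXiv:1902.02628.

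Kováč, E., D. Krähmer, and T. Tatur (2014): "Optimal Stopping in a Principal-Agent Model with Hidden Information and No Monetary Transfers," working paper.

Krähmer, D., and E. Kováč (2016): "Optimal Sequential Delegation," *Journal of Economic Theory*, 163, 849–888.

Kruse, T., and P. Strack (2015): "Optimal Stopping with Private Information," *Journal of Economic Theory*, 159, 702–727.

McClellan, A. (2022): "Experimentation and Approval Mechanisms," *Econometrica*, 90, 2215–2247.

McDonald, R., and D. Siegel (1986): "The Value of Waiting to Invest," *Quarterly Journal of Economics*, 101, 707–727.

Pavan, A., I. Segal, and J. Toikka (2014): "Dynamic Mechanism Design: A Myersonian Approach," *Econometrica*, 82, 601–653.

Peskir, G., and A. Shiryaev (2006): *Optimal Stopping and Free-Boundary Problems*. Birkhäuser.

Tanner, N. (2018): "Optimal Delegation under Unknown Bias: The Role of Concavity," Federal Reserve Bank of Boston Working Paper RPA 18-01.

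Wald, A. (1947): *Sequential Analysis*. Wiley.
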